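# Admissibility of Maximum Likelihood for Constrained Parameter Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constrained maximum likelihood (CML) estimator attains the constrained Cramér-Rao bound asymptotically, and several bounds have been designed to describe it in the non-asymptotic region. These bounds do not decide whether, at a given noise level, another estimator that satisfies the constraints is uniformly better. We settle this question for a signal in white Gaussian noise and an arbitrary closed, connected constraint set. No smoothness, convexity, symmetry or unbiasedness is assumed. The CML estimator is admissible in the mean-squared-error (MSE) sense if and only if the set is the product of a compact submanifold with constant principal curvatures and a Euclidean space of dimension at most two. For every other set, some estimator that satisfies the constraints has strictly smaller MSE at every parameter value. The criterion does not depend on the noise level, and for linear constraints it reduces to Stein's theorem. For compact sets it also characterizes minimaxity of the CML estimator, and it implies Lehmann-unbiasedness. For constant-energy constraints, the admissibility criterion is extended to all positive definite weighting matrices. The examples include norm constraints, sinusoids of known amplitude, and matrix constraints.

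## I. Introduction

In constrained parameter estimation, the unknown vector lies in a known set, and the estimate is usually required to lie there too. We call such estimators *feasible*. The standard feasible estimator is the constrained maximum likelihood (CML) estimator. Its standard benchmark is the constrained Cramér-Rao bound (CCRB) [1], [2], recently extended to arbitrary sets in [3]. Under regularity conditions, the CML estimator attains the CCRB asymptotically [4].

At a fixed noise level this comparison breaks down, because feasible mean-unbiased estimators often do not exist [5]. Nitzan, Routtenberg, and Tabrikian [6] therefore derived the Lehmann-unbiased CCRB (LU-CCRB), which needs only a weaker condition called C-unbiasedness. They verified this condition for the CML estimator in two models, one analytically and one numerically, and later gave a Barankin-type version of the bound [7]. A gap between such a bound and the mean-squared-error (MSE) of the CML estimator can mean that the bound is loose or that the estimator is improvable. This leaves a basic question open: for which constraints is the CML estimator optimal in the non-asymptotic region?

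The answer is known for special sets. For linear constraints in Gaussian noise, the CML estimator is admissible exactly when at most two free parameters remain [8], [9]. For convex sets, admissible estimators are generalized posterior means [10], [11]. These are analytic, which rules out the CML estimator whenever the set has a relative boundary. Explicit improvements appear in [12], [13], and admissibility up to a constant factor is proved in [14].

The analyticity argument fails for nonconvex sets, since feasible Bayes estimators are then projections of posterior means and may be discontinuous. For such sets, the closest results use symmetry or asymptotics. Maximum likelihood is the best equivariant estimator in certain models on spheres and Stiefel manifolds [15], and second-order minimax estimators on compact manifolds are derived for small noise in [16].

In this paper, we answer the question in Gaussian noise for every closed, connected constraint set and every noise level. The CML estimator is admissible exactly when the set has *constant principal curvatures* and its flat factor has dimension at most two. Smoothness of the set is a conclusion of the theorem. Submanifolds with constant principal curvatures are the isoparametric submanifolds and their focal manifolds [17], whose structure is well understood [18]–[20].

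The main step shows that the geometry is rigid as soon as the CML estimator is generalized Bayes for one prior at one noise level. The reduction to this statement adapts classical complete-class arguments [10], [11] and the elimination of randomization in [21]. We also borrow two ideas from geometry. Function algebras preserved by the Laplacian describe equidistant foliations [22], [23], and Gaussian integrals detect the support of a uniformly distributed measure [24]. Here the required invariance under the Laplacian is not given and has to be derived from the Bayes property.

Section II fixes the model and states the geometric background. Section III characterizes the Bayes property of the CML estimator, and Section IV gives the main theorem and its consequences. Examples follow in Section V and conclusions in Section VI. The longer proofs are in the appendices.

## II. Notations and Background

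### A. Notations and constrained model

We write $\|a\|_W^2=a^TWa$ and $\phi(x)=\exp(-x^Tx/2)$, and $B(x,\varepsilon)$ denotes an open ball. A *flat* $E$ is an affine subspace, and $\vec E$ is its direction space. The model is

$$x=\theta+n,\qquad n\sim N(0,\sigma^2I_M),\qquad \theta\in\Theta, \tag{1}$$

where $\sigma>0$ is known. Throughout, $\Theta\subset\mathbb R^M$ is nonempty, closed, and connected. Linear and nonlinear regression with known noise covariance take this form after whitening, with $\Theta$ the set of noise-free signals.

Let $d(x)=\operatorname{dist}(x,\Theta)$. The CML estimator $\Pi(x)$ is a point of $\Theta$ nearest to $x$. The Voronoi cell of $\theta\in\Theta$ is the closed convex set

$$V_\theta=\{x:\|x-\theta\|=d(x)\}.$$

We use the following elementary facts.

- $V_\theta\cap\Theta=\{\theta\}$. If $x\in V_\theta$, then $\theta$ is the only nearest point of each point of the segment $[\theta,x)$.
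- The nearest point is unique for almost every (a.e.) $x$.
- Wherever it is unique, $\Pi$ is continuous and equals the gradient of the convex function $h(x)=\tfrac12(\|x\|^2-d^2(x))$.

### B. Admissibility and Lehmann-unbiasedness

For a positive definite $W$, the weighted MSE (WMSE) of an estimator $\delta$ is

$$R(\theta,\delta)=\mathrm E_\theta\|\delta-\theta\|_W^2 .$$

Unless stated otherwise, $W=I_M$. In a linear model with mean $H\theta$, this choice corresponds to weighting the parameter errors by $H^TH$, which is proportional to the Fisher information matrix.

**Definition 1.** The CML estimator is *admissible* if no feasible estimator, randomized or not, has risk at most $R(\theta,\Pi)$ everywhere on $\Theta$ and smaller risk somewhere. It is *strictly dominated* if some nonrandomized feasible estimator has smaller risk at every $\theta\in\Theta$.

The terms Bayes and minimax also refer to the class of feasible estimators. An estimator $\delta$ is Lehmann-unbiased if $\mathrm E_\theta\|\delta-\eta\|^2\ge \mathrm E_\theta\|\delta-\theta\|^2$ for all $\eta,\theta\in\Theta$. This is equivalent to $\mathrm E_\theta\delta\in V_\theta$, and for smooth constraints it implies C-unbiasedness [6].

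### C. Constant principal curvatures

Suppose that $\Theta$ is a smooth submanifold without boundary, with tangent spaces $T_\theta$ and normal spaces $N_\theta$. The shape operator $A_\xi$ is the component of the second fundamental form along $\xi\in N_\theta$. For regular constraints $f(\theta)=0$, an orthonormal basis $U$ of $T_\theta$, and $\xi=\sum_k\lambda_k\nabla f_k$, its matrix is $-U^T(\sum_k\lambda_k\nabla^2f_k)U$. A normal field $\xi(t)$ along a curve $\theta(t)$ is *parallel* if $\dot\xi(t)\in T_{\theta(t)}$.

**Definition 2.** The submanifold has *constant principal curvatures* if the eigenvalues of $A_{\xi(t)}$ are constant for every parallel normal field along every smooth curve. A single point is included.

We use the following structure theorem of Heintze, Olmos, and Thorbergsson [17] and Terng [18]; see also [19, Ch. 6]. A closed, connected submanifold has constant principal curvatures if and only if, after a rigid motion,

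$$\Theta=\Theta_0\times\mathbb R^k\subset\mathbb R^{M-k}\times\mathbb R^k, \tag{2}$$

where $\Theta_0$ is compact and has constant principal curvatures. Moreover, $\Theta_0$ is one *leaf* of a partition of $\mathbb R^{M-k}$ into the parallel and focal manifolds of a compact isoparametric submanifold. With a suitable origin, this partition has three properties.

- **G.1.** Each leaf lies on a sphere about the origin, and dilations permute the leaves. The distance to any given leaf is constant on every leaf.
- **G.2.** The leaf-constant polynomials separate the leaves, and their Laplacians are leaf-constant.
- **G.3.** The affine normal spaces of the leaves of maximal dimension are linear subspaces that cover $\mathbb R^{M-k}$. Each of them, $\Sigma$, is the normal space of the leaf through $x$ for a dense set of $x\in\Sigma$. The leaves meet $\Sigma$ in the orbits of a finite reflection group.

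Every orbit of the isotropy representation of a symmetric space has constant principal curvatures. By [20], the only other irreducible compact examples are isoparametric hypersurfaces of spheres and their focal manifolds. Some of these are not homogeneous [25].

## III. The Bayes Property Under Constraints

Rescaling preserves Definition 2, so we set $\sigma=1$ in this section and in all proofs.

### A. A necessary condition for admissibility

Let $\nu$ be a nonzero measure on $\Theta$ with $\int e^{K\|\theta\|}d\nu<\infty$ for every $K$. Define

$$Z_\nu(x)=\int e^{x^T\theta}d\nu(\theta),\qquad \mu_\nu=\nabla\log Z_\nu .$$

Then $\mu_\nu$ is the posterior mean under the possibly improper prior $\nu/\phi$. A feasible estimate minimizes the posterior loss exactly when it is $W$-nearest to $\mu_\nu(x)$. We therefore call the CML estimator *generalized Bayes* if, for some such $\nu$,

$$\Pi(x)\in\arg\min_{a\in\Theta}\|a-\mu_\nu(x)\|_W\quad\text{for a.e. }x. \tag{3}$$

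**Proposition 1.** *Let $W$ be positive definite. If the CML estimator is not generalized Bayes, then it is strictly dominated.*

*Proof.* See Appendix A. ∎

### B. Geometry of the Bayes property

The next proposition is the central step of the paper. It assumes no regularity of $\Theta$, and the prior need not have a density or full support.

**Proposition 2.** *If (3) holds with $W=I_M$, then $\Theta$ is a real-analytic submanifold with constant principal curvatures.*

*Proof.* See Appendix B. ∎

For compact sets the converse holds in a stronger form.

**Proposition 3.** *Let $\Theta$ be a compact submanifold with constant principal curvatures. Then the CML estimator is Bayes for the uniform prior on $\Theta$, is Lehmann-unbiased, and has constant MSE.*

*Proof.* See Appendix C. ∎

## IV. Admissibility of the CML Estimator

### A. Main theorem

**Theorem 4.** *Consider (1) with any closed, connected $\Theta$, any $\sigma>0$, and $W=I_M$. The CML estimator is admissible if and only if, after a rigid motion,*

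$$\Theta=\Theta_0\times\mathbb R^k,\qquad k\le2,$$

*where $\Theta_0$ is a compact submanifold with constant principal curvatures. In every other case, the CML estimator is strictly dominated.*

*Proof.* If $\Theta$ is not of the form (2), Propositions 1 and 2 give strict domination. Otherwise, write $x=(x_0,x_1)$ and $\theta=(\theta_0,\theta_1)$ according to (2). The CML estimator is $(\Pi_0(x_0),x_1)$, where $\Pi_0$ is the CML estimator for $\Theta_0$. By Proposition 3, its risk is a constant $R_0+k$. If $k\ge3$, replacing $x_1$ by the James-Stein estimator [9] lowers the risk everywhere.

Let $k\le2$, and let a feasible $\delta=(\delta_0,\delta_1)$ have risk at most $R_0+k$ everywhere. Draw $\theta_0$ uniformly from $\Theta_0$. For each fixed $\theta_1$, the vector $x_1$ is independent of $(\theta_0,x_0)$, so the average risk of $\delta_0$ is at least $R_0$ by Proposition 3.

Thus $\delta_1$, viewed as a randomized estimator of $\theta_1$ based on $x_1$, has risk at most $k$. Admissibility of $x_1$ for $k\le2$ [8] and strict convexity of the loss give $\delta_1=x_1$ almost surely. The risk of $\delta_0$ is therefore at most $R_0$ everywhere. It is continuous, because $\delta_0$ is bounded, and its average over $\theta_0$ is at least $R_0$. Hence it equals $R_0$ everywhere. ∎

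### B. Properties

*1) Independence of the noise level.* The criterion does not involve $\sigma$. Admissibility at one noise level therefore implies admissibility at all noise levels. The same holds for the number of independent observations, since the sample mean is sufficient. When the criterion fails, no finite sample size makes the CML estimator admissible.

*2) Relation to lower bounds.* For compact constraints, the usual notions of exact optimality coincide.

**Proposition 5.** *For compact $\Theta$, the following are equivalent:*

1. *The CML estimator is admissible.*
2. *The CML estimator is minimax.*
3. *The CML estimator is Bayes for some prior.*
4. *$\Theta$ is a submanifold with constant principal curvatures.*

*In this case the CML estimator has a constant MSE, $R_{\rm CML}$, and every feasible estimator satisfies*

$$\max_{\theta\in\Theta}R(\theta,\delta)\ \ge\ \frac1{\operatorname{vol}\Theta}\int_\Theta R(\theta,\delta)\,d\mathrm{vol}(\theta)\ \ge\ R_{\rm CML}. \tag{4}$$

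*Proof.* Under statement 4, Proposition 3 gives statement 3 and (4), and hence statement 2. Theorem 4 gives statement 1. If statement 4 fails, the CML estimator is strictly dominated. The risks are continuous on a compact set, so the improvement is bounded below by a positive constant. This excludes statements 1–3. ∎

Thus, for a compact set without constant principal curvatures, the CML estimator attains no valid lower bound on the worst-case or Bayes risk of feasible estimators.

*3) General weighting matrices.* Constant-energy constraints allow a complete answer for the WMSE as well.

**Proposition 6.** *Let $\Theta$ lie on a sphere, and let $W$ be positive definite. The CML estimator is admissible under the WMSE if and only if $W^{1/2}\Theta$ is a submanifold with constant principal curvatures. Otherwise it is strictly dominated.*

*Proof.* Center the sphere at the origin, so that $\Pi(x)$ maximizes $x^T\theta$. Suppose that $\Theta'=W^{1/2}(\Theta-c)$ also lies on a sphere about the origin, for some $c$. Put $\theta'=W^{1/2}(\theta-c)$ and $x'=W^{-1/2}x$, and let $\nu'$ be the image of $\nu$. Since $x'^T\theta'=x^T\theta-x^Tc$, the map $\theta\mapsto\theta'$ carries $\Pi(x)$ and $\mu_\nu(x)$ to their counterparts for $(\Theta',\nu')$ at $x'$. Hence (3) holds for $(\Theta,W,\nu)$ exactly when it holds for $(\Theta',I_M,\nu')$.

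If the CML estimator is not strictly dominated, then (3) holds by Proposition 1. For $\theta\in\Theta$ and $s>0$, the only nearest point of $s\theta$ is $\theta$. By continuity, $\theta$ is $W$-nearest to $\mu_\nu(s\theta)$. Letting $s\to0$ shows that all points of $\Theta$ are $W$-equidistant from $c=\mu_\nu(0)$. Proposition 2 now applies to $\Theta'$.

Conversely, let $W^{1/2}\Theta$ have constant principal curvatures. Property G.1 supplies $c$, and Proposition 3 supplies a measure $\nu'$ of full support. The CML estimator is then Bayes for a proper prior of full support. All risks are continuous, so it is admissible. ∎

## V. Examples

### A. Linear model with norm constraint

Consider $x=H\theta+n$ with $\|\theta\|=\rho>0$, where $M\ge2$ and $H$ has full column rank. The loss is $\|\hat\theta-\theta\|^2$. In [6], the case $H^TH=\beta I_M$ was treated analytically and the general case numerically. These two cases lie on opposite sides of the admissibility boundary.

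**Proposition 7.** *In this model, the CML estimator is admissible and minimax if $H^TH$ is a multiple of $I_M$. Otherwise it is strictly dominated.*

*Proof.* The sufficient statistic $(H^TH)^{-1/2}H^Tx$ follows (1) with $W=(H^TH)^{-1}$ and the ellipsoid $\Theta=\{a:\|a\|_W=\rho\}$. If this ellipsoid is a sphere, Proposition 5 applies.

Otherwise, suppose that (3) holds. The analytic map $\mu_\nu$ is not identically zero, since $\nu$ is not a point mass at the origin. Thus $\Pi=\rho\,\mu_\nu/\|\mu_\nu\|_W$ a.e. If $\nu$ were supported on a hyperplane, this formula would confine $\Pi$ to a closed half of the ellipsoid, which is impossible. So $\log Z_\nu$ is strictly convex, and $\mu_\nu$ has at most one zero.

Consequently, $\Pi$ agrees a.e. with a map that is continuous off one point, and the nearest point is unique off that point. However, every point sufficiently near the center on a longest axis has at least two nearest points, by symmetry about that axis. Hence (3) fails, and Proposition 1 applies. ∎

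For $H=I_M$, the exact minimax MSE in (4) is

$$R_{\rm CML}=2\rho^2\left(1-\mathrm E\,\frac{\rho+n_1}{\|\rho e_1+n\|}\right),$$

where $e_1$ is the first coordinate vector. As $\sigma\to\infty$, this tends to $2\rho^2$, while the LU-CCRB of [6] tends to $\rho^2$. No feasible estimator can reduce this gap uniformly.

### B. Complex sinusoid with amplitude constraint

Let $x_l=ce^{j(\varphi+l\omega)}+n_l$ for $L\ge2$ consecutive indices $l$, with circular white Gaussian noise. The amplitude $c>0$ is known, and $\varphi$ and $\omega$ are unknown. This is the second model of [6], but here the loss is the squared error of the reconstructed signal. The signals form a two-dimensional torus in $\mathbb C^L$, and the CML estimator fits the sinusoid at the periodogram peak.

**Proposition 8.** *The CML estimator is admissible and minimax for $L=2$. For $L\ge3$, it is strictly dominated at every noise level.*

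*Proof.* For $L=2$, the torus is a product of circles and has constant principal curvatures.

In general, the induced metric is constant in $(\varphi,\omega)$. In orthonormal linear coordinates $u$, the signal is $\theta_l=ce^{jw_l^Tu}$, where $w_l\in\mathbb R^2$ is a nonconstant affine function of $l$. The mean curvature vector is $\kappa=\Delta_u\theta=(-\|w_l\|^2\theta_l)_l$.

If the principal curvatures are constant, then $\kappa^T\xi=\operatorname{Tr}A_\xi$ is constant for every parallel normal field. The vector $\partial_\varphi\kappa=(-j\|w_l\|^2\theta_l)_l$ must then be tangent. Tangent vectors have the form $(j(a+bl)\theta_l)_l$ with real $a,b$, whereas $\|w_l\|^2$ has degree exactly two in $l$. This is impossible for $L\ge3$. Theorem 4 and Proposition 5 finish the proof. ∎

An improvement is explicit here: apply the periodogram fit to the posterior mean under the uniform prior, instead of to $x$. Both estimators have constant risk by symmetry, and for $L\ge3$ only the new one is Bayes.

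### C. Matrix, sparsity, and inequality constraints

Constant-modulus vectors, rotation matrices, unitary matrices, connected Stiefel manifolds, and Hermitian matrices with a prescribed spectrum are orbits of isotropy representations of symmetric spaces. For each of these sets, the CML estimator in (1) is admissible, minimax, and Lehmann-unbiased. The same holds for the inhomogeneous examples of [25], where no transitive symmetry group is available.

In contrast, nontrivial sparsity and rank bounds define cones that are singular at the origin. Best-subset selection and the truncated singular value decomposition in (1) are therefore strictly dominated by estimators that obey the *same* sparsity or rank bound. A closed convex set that is not a flat has a relative boundary, so the classical inadmissibility result for convex constraints also follows.

## VI. Conclusion

For a signal in white Gaussian noise, we determined all closed, connected constraint sets on which the CML estimator is admissible under the MSE. They are the submanifolds with constant principal curvatures whose flat factor has dimension at most two. On compact sets, the same condition characterizes minimaxity and gives an attained non-asymptotic bound with no unbiasedness assumption.

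In general the dominating estimator is obtained by an existence argument, and the size of its improvement is not quantified. We have not classified disconnected sets, non-Gaussian models, or general weighting matrices beyond constant-energy constraints.

## Appendix A: Proof of Proposition 1

Assume that (3) fails for every $\nu$. For integers $K\ge1$, let $g_K(\theta)=\phi(\theta)e^{K\|\theta\|}$.

*1) A randomized improvement.* We claim that for each $K$ there are $c_K>0$ and a randomized feasible $\delta_K$ with

$$R(\theta,\delta_K)\le R(\theta,\Pi)-c_Kg_K(\theta),\qquad\theta\in\Theta. \tag{5}$$

Note that $R(\theta,\Pi)$ is finite, since $\|\Pi(x)-\theta\|\le2\|n\|$.

Suppose the claim fails for some $K$. Adjoin to $\Theta$ a point at infinity with infinite loss. The randomized estimators then form a compact convex set in the weak topology, on which each $R(\theta,\cdot)$ is lower semicontinuous [26], [11]. Hence, for each integer $i$, the inequalities (5) with $c_K=1/i$ are already inconsistent on a finite subset of $\Theta$.

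Separation of convex sets in finite dimension gives a finitely supported measure $\pi_i$, normalized by $\int g_K\,d\pi_i=1$, under which the integrated risk of $\Pi$ is within $1/i$ of the Bayes risk. Put $\nu_i=\phi\pi_i$, $Z_i=Z_{\nu_i}$, $\mu_i=\mu_{\nu_i}$, and

$$e_i(x)=\|\Pi(x)-\mu_i(x)\|_W^2-\min_{a\in\Theta}\|a-\mu_i(x)\|_W^2\ \ge0 .$$

The excess risk equals $(2\pi)^{-M/2}\int\phi Z_ie_i\,dx$. Passing to a subsequence, $Z_ie_i\to0$ a.e.

At any $x$ where this convergence holds, $Z_i(x)$ is bounded. Indeed, suppose that $Z_i(x)\to\infty$ along a subsequence, so that $e_i(x)\to0$. Convexity and $Z_i(0)\le1$ give $\log Z_i(x)\le x^T\mu_i(x)$. Thus $\|\mu_i(x)\|\to\infty$, and we may assume that $\mu_i(x)/\|\mu_i(x)\|\to v$. With $a=\Pi(x)$, every $y\in\Theta$ satisfies

$$2\mu_i(x)^TW(y-a)\le\|y\|_W^2-\|a\|_W^2+e_i(x).$$

It follows that $v^TW(y-a)\le0$ on $\Theta$, and hence on its convex hull. Taking $y=\mu_i(x)$ and dividing by its norm gives $v^TWv\le0$ in the limit, a contradiction.

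Every ball lies in the convex hull of finitely many such points $x$. Therefore $\sup_i\int e^{K'\|\theta\|}d\nu_i<\infty$ for every $K'$. A subsequence of $\nu_i$ converges weakly, together with all exponential moments, to a measure $\nu$ on $\Theta$ with $\int e^{K\|\theta\|}d\nu=1$. Then $Z_i\to Z_\nu>0$, $\mu_i\to\mu_\nu$, and $e_i\to0$ a.e. This gives (3), contrary to assumption, and proves (5).

*2) Removing the randomization.* Let $\delta$ use $\delta_K$ with probability $2^{-K}$. It improves on $\Pi$ by at least $g=\sum_K2^{-K}c_Kg_K$.

Partition $\mathbb R^M$ into unit cubes $Q_i\subset B(0,K_i)$, $i\ge1$, with integers $K_i$. Subdivide $Q_i$ into cubes of diameter $\eta_i$. On each small cube the measure $\phi(x)dx$ is nonatomic. We can therefore choose a Borel map $\delta^*$ from that cube into $\Theta$ that induces the same distribution of estimates under this measure as $\delta$ does.

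We have $\phi(x-\theta)=\phi(x)\phi(\theta)e^{x^T\theta}$, and the last factor oscillates by at most $\eta_i\|\theta\|e^{K_i\|\theta\|}$ on a small cube. Since $\delta$ has finite risk, its second moment is integrable over $Q_i$. The contributions of $Q_i$ to the two risks thus differ by at most

$$C_i\eta_i(1+\|\theta\|)^3g_{K_i}(\theta)\le C_i'\eta_i\,g_{K_i+1}(\theta),$$

with constants independent of $\theta$ and $\eta_i$. Choose $\eta_i$ so that this is at most $2^{-i-1}g(\theta)$ for all $\theta$. Summing over $i$ gives $R(\theta,\delta^*)\le R(\theta,\Pi)-g(\theta)/2$. ∎

## Appendix B: Proof of Proposition 2

Write $\mu=\mu_\nu$, $S=\operatorname{supp}\nu\subset\Theta$, and $\pi=\nu/\phi$. The function

$$p(x)=\int\phi(x-y)\,d\pi(y)=\phi(x)Z_\nu(x)$$

extends to an entire function on $\mathbb C^M$. On $\mathbb R^M$ it is positive and satisfies $\nabla p(x)=p(x)(\mu(x)-x)$. Steps 1–3 concern $p$ alone. The Bayes property enters in Step 4.

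### 1) Invariant flats

Call a real or complex flat $E$ *invariant* if $\nabla p(x)\in\vec E$ for all $x\in E$. For real flats this means $\mu(E)\subset E$.

Let $\mathcal F$ be the smallest real vector space of entire maps $\mathbb C^M\to\mathbb C^M$ that contains $x\mapsto\nabla p(x+X(x))$ whenever it contains $X$. Its members are real on $\mathbb R^M$. If $E$ is invariant and $x\in E$, the maps with $X(x)\in\vec E$ form a space with the same closure property. Hence

$$X(x)\in\vec E\qquad\text{for all }X\in\mathcal F,\ x\in E. \tag{6}$$

For real $x$, put

$$D(x)=\{X(x):X\in\mathcal F\},\qquad\Sigma(x)=x+D(x).$$

The closure property makes $\Sigma(x)$ invariant. By (6), it is the smallest invariant flat through $x$.

Let $r=\max_x\dim D(x)$ and $\Omega=\{x:\dim D(x)=r\}$. The flats $\Sigma(x)$ with $x\in\Omega$ are called *sections*. If $X_1,\dots,X_r\in\mathcal F$ are independent at $x$, they span $D$ wherever their Gram determinant, an analytic function, is nonzero. This has three consequences:

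- $\Omega$ is open and dense.
- The orthogonal projection $P(x)$ onto $D(x)$ is analytic on $\Omega$.
- For each section $\Sigma$, the set $\Sigma\cap\Omega$ is dense in $\Sigma$, and $\Sigma(y)=\Sigma$ for all its points $y$.

A $C^1$ function $f$ on $\mathbb R^M$ is *basic* if $\nabla f(x)\in D(x)$ on $\Omega$. By density, its gradient is then tangent to each section at every point of that section. The function $p$ is basic. A curve $x_t$ in $\Omega$ is *horizontal* if $\dot x_t\perp D(x_t)$.

### 2) Transport between sections

Let $x_t$, $0\le t\le1$, be a smooth curve, and let $P_t$ be a smooth family of orthogonal projections of rank $r$. Assume that $E_t=x_t+\operatorname{range}P_t$ is a section for all but finitely many $t$. Solve $\dot Q_t=\dot P_tQ_t$, starting from an orthonormal basis of $\vec E_0$. Since $P_t\dot P_tP_t=0$, the columns of $Q_t$ form an orthonormal basis of $\vec E_t$, and $Q_t^T\dot Q_t=0$. Define isometries $\tau_t:\mathbb R^r\to E_t$ by

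$$\tau_t(u)=x_t+Q_t(u-u_t),\qquad u_t=\int_0^tQ_s^T\dot x_s\,ds. \tag{7}$$

Then $\partial_t\tau_t(u)\perp\vec E_t$, so $f\circ\tau_t$ is independent of $t$ for every basic $f$. We call $\tau_t\circ\tau_0^{-1}$ a *transport*.

Every $E_t$ is invariant, by continuity. A point of $E_t$ belongs to $\Omega$ exactly when it lies in no proper invariant subflat of $E_t$, and these subflats are determined by $p|_{E_t}$. Since transports preserve $p$, they preserve membership in $\Omega$. In particular, every $E_t$ is a section.

**Lemma 9.** *For $x\in\Omega$ and any $z\in\mathbb R^M$, there is a transport $\tau$ from $\Sigma(x)$ onto a section containing $z$, with $\|\tau^{-1}(z)-x\|\le\|z-x\|$.*

*Proof.* Let $x_t=x+t(z-x)$, and choose $X_1,\dots,X_r\in\mathcal F$ independent at $x$. The exterior product $X_1(x_t)\wedge\dots\wedge X_r(x_t)$ is analytic in $t$ and has finitely many zeros in $[0,1]$. Dividing by the appropriate power of $t-t_0$ at each zero $t_0$ extends its span to an analytic family of $r$-dimensional subspaces. Apply (7). Then $z=\tau_1(u_1)$, $x=\tau_0(0)$, and $\|u_1\|\le\|z-x\|$. ∎

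### 3) The Laplacian and the support of the prior

For $x\in\Omega$ and $\xi\in D(x)$, define an operator on $D(x)^\perp$ by

$$\Gamma_x(\xi)v=(\partial_vP)(x)\,\xi .$$

It is linear in $\xi$. Along a horizontal curve we take $P_t=P(x_t)$, and (7) becomes $\tau_t(u)=x_t+Q_tu$.

**Lemma 10.** *Along a horizontal curve, the polynomial*

$$\chi_t(u)=\det\big(I+\Gamma_{x_t}(Q_tu)\big)$$

*is independent of $t$. Moreover, if $f$ is smooth and basic, then $\Delta f$ is basic.*

*Proof.* For a smooth basic $f$, we have $(I-P(x'))\nabla f(x'+P(x')\xi)=0$ on $\Omega$. Differentiating at $x'=x$ in a direction $v\perp D(x)$, with $\xi\in D(x)$, gives

$$(I-P(x))\,\nabla^2f(x+\xi)\,\big(I+\Gamma_x(\xi)\big)v=\Gamma_x\big(\nabla f(x+\xi)\big)v. \tag{8}$$

For $f=p$, this identity extends to complex $\xi$ and $v$.

The entire function $q=p\circ\tau_t$ on $\mathbb C^r$ is independent of $t$. Since $x_t\in\Omega$, the origin lies in no proper real flat that is invariant for $q$. The construction of Step 1, applied to $q$, therefore gives $r$ entire vector fields whose determinant $\Lambda$ satisfies $\Lambda(0)\ne0$. By (6), $\Lambda$ vanishes on every proper complex flat that is invariant for $q$.

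Suppose that $\chi_t(u)=0$ with $u\in\mathbb C^r$, and choose a complex $v\neq0$ in the corresponding kernel. The set

$$E=\{u'\in\mathbb C^r:(I+\Gamma_{x_t}(Q_tu'))v=0\}$$

is a flat that contains $u$ but not the origin. By (8), $\Gamma_{x_t}(Q_t\nabla q(u'))v=0$ on $E$, which says that $E$ is invariant for $q$. Hence

$$\{\chi_t=0\}\subset\{\Lambda=0\}\qquad\text{for all }t.$$

The analytic set on the right has at most countably many irreducible components. The zero set of each irreducible factor of $\chi_t$ is one of them, and it determines that factor up to a scalar. Since $\chi_t(0)=1$, only countably many polynomials $\chi_t$ are possible. By continuity in $t$, the polynomial is constant.

Now let $F=f\circ\tau_t$, which is independent of $t$. Taking the trace of (8) at $\xi=0$ gives

$$\Delta f(x_t)=\Delta F(0)+\operatorname{Tr}\Gamma_{x_t}(\nabla f(x_t))=\Delta F(0)+\nabla\chi_t(0)^T\nabla F(0).$$

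Thus $\Delta f$ is constant along horizontal curves. Every $v\perp D(x)$ is the initial velocity of such a curve, namely an integral curve of $(I-P(\cdot))v$. So $\Delta f$ is basic. ∎

**Lemma 11.** *Transports preserve membership in $S$. For every section $\Sigma$,*

$$\operatorname{dist}(x,S)=\operatorname{dist}(x,S\cap\Sigma),\qquad x\in\Sigma. \tag{9}$$

*Proof.* Fix $x\in\Omega$ and $v\perp D(x)$. By Lemma 10, $v^T\nabla\Delta^kp(x)=0$ for all $k\ge0$. The function $\nabla\Delta^k\phi(z)$ equals $z\phi(z)$ times a polynomial of degree exactly $k$ in $\|z\|^2$. Therefore

$$\int v^T(y-x)\,\|y-x\|^{2k}\,\phi(y-x)\,d\pi(y)=0,\qquad k\ge0 .$$

The exponential moments of $\nu$ allow us to sum a power series and replace $\|y-x\|^{2k}$ by $\cos(s\|y-x\|)$, for any real $s$. By uniqueness of the cosine transform, the signed measure $v^T(y-x)\phi(y-x)\,d\pi(y)$ has zero image under $y\mapsto\|y-x\|$. Consequently,

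$$f_w(x)=\int w(\|x-y\|^2)\,d\pi(y)$$

is basic for every $w\in C_c^\infty(\mathbb R)$. A point lies in $S$ exactly when $f_w$ is positive there for all $w\ge0$ with $w(0)>0$. This proves the first assertion.

For $x\in\Sigma\cap\Omega$, apply Lemma 9 with $z$ a nearest point of $S$. Then $\tau^{-1}(z)\in S\cap\Sigma$ is at least as close to $x$ as $z$ is. This proves (9) on $\Sigma\cap\Omega$, and continuity extends it to $\Sigma$. ∎

### 4) Voronoi cells

**Lemma 12.** *If $x\in V_\theta$, then $V_\theta$ contains a neighborhood of $x$ in $\Sigma(x)$.*

*Proof.* The map $\psi(x)=\frac12(x+\mu(x))$ is the gradient of a smooth strongly convex function, so it is a diffeomorphism of $\mathbb R^M$. By (3) and convexity, there is a dense set of points $x'$ for which $x'$, $\mu(x')$, and $\psi(x')$ all lie in $V_{\Pi(x')}$.

Let $z$ have $\theta$ as its only nearest point. Letting $x'\to z$ in this dense set gives $\mu(z)\in V_\theta$. Letting $x'\to\psi^{-1}(z)$ instead forces $\Pi(x')\to\theta$, and gives $\psi^{-1}(z)\in V_\theta$. Such points $z$ are dense in $V_\theta$, so both $\mu$ and $\psi^{-1}$ map $V_\theta$ into itself.

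Let $F$ be the face of $V_\theta$ that contains $x$ in its relative interior. Each $z\in F$ is the midpoint of $w=\psi^{-1}(z)$ and $\mu(w)$. Both points lie in $V_\theta$, so both lie in $F$. The immersion $\psi^{-1}$ therefore maps the relative interior of $F$ onto an open subset of the affine hull $\operatorname{aff}F$, and $\mu$ maps that subset into $\operatorname{aff}F$. By analyticity, $\operatorname{aff}F$ is invariant. It thus contains $\Sigma(x)$, which proves the lemma. ∎

**Lemma 13.** *We have $S=\Theta$. For each bounded set $\mathcal B$ there is $\varepsilon\in(0,1]$ such that*

$$\Sigma\cap B(y,\varepsilon)\subset V_y\quad\text{for every section }\Sigma\text{ and every }y\in S\cap\Sigma\cap\mathcal B. \tag{10}$$

*Proof.* Let $C$ be a connected component of $\Sigma\cap\Omega$. By Lemma 12, each set $C\cap V_\theta$ is open and closed in $C$, so $C$ lies in a Voronoi cell. If the closure of $C$ contains a point $y\in\Theta$, that cell must be $V_y$.

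The components of the complement of the zero set of a real-analytic function form a locally finite family [27, Sec. 2]. The set $\Sigma\cap\Omega$ contains such a complement as a dense subset, so its components are also locally finite.

For $y\in\Sigma$, consider the union of the components whose closures omit $y$. Let $\varepsilon(\Sigma,y)$ be the distance from $y$ to this union, truncated at $1$. This number is positive and is preserved by transports. For $y\in\Theta\cap\Sigma$, density gives

$$\Sigma\cap B(y,\varepsilon(\Sigma,y))\subset V_y .$$

In particular, $\Theta\cap\Sigma$ is closed and discrete.

Fix $x_0\in\Omega$, and let $y\in S\cap\Sigma\cap\mathcal B$. Choose $z\in\Sigma\cap\Omega$ with $\|z-y\|<1$. Lemma 9 gives a transport $\tau:\Sigma(x_0)\to\Sigma$ with

$$\|\tau^{-1}(y)-x_0\|\le\|y-x_0\|+2 .$$

By Lemma 11, $\tau^{-1}(y)$ belongs to a fixed bounded, hence finite, subset of $S\cap\Sigma(x_0)$. So $\varepsilon(\Sigma,y)$ takes finitely many values, which proves (10).

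Finally, let $y_0\in S$, take $\mathcal B=B(y_0,2)$, and let $\theta\in\Theta\cap B(y_0,\varepsilon)$. By Lemma 9 and (9), some section contains $\theta$ and a point $y\in S$ with $\|y-\theta\|<\varepsilon$. By (10), $\theta\in V_y$, so $\theta=y\in S$. Thus $S$ is open and closed in the connected set $\Theta$. ∎

### 5) Smoothness

Fix $\theta\in\Theta$, and take $\varepsilon$ from Lemma 13 for $\mathcal B=B(\theta,2)$. We first show that

$$(\operatorname{aff}V_y)\cap B(y,\varepsilon)\subset V_y,\qquad y\in\Theta\cap\mathcal B. \tag{11}$$

Let $z\in V_y\setminus\{y\}$. The only nearest point of $(y+z)/2$ is $y$. By (9), a section through this midpoint contains $y$, and hence the line through $y$ and $z$. By (10), $V_y$ contains the open segment of radius $\varepsilon$ about $y$ on this line. The convex cone generated by $V_y-y$ is therefore symmetric, so it is a linear space, and (11) follows.

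Next, let $O=\Omega\cap B(\theta,\varepsilon)$ and $x\in O$. By (9), there is a point $y\in\Theta\cap\Sigma(x)$ with $\|y-x\|<\varepsilon$. By (10), any such $y$ is the only nearest point of $x$. This description has three consequences.

- $\Pi$ is locally constant along sections in $O$.
- For $x'$ near $x$, the point $\Pi(x')$ is the transport of $\Pi(x)$ along the segment $[x,x']$. The differential equation defining (7) depends analytically on $x'$, so $\Pi$ is analytic on $O$.
- Along a horizontal curve in $O$, we have $\Pi(x_t)=x_t+Q_tu_*$ for a fixed $u_*$.

The Jacobian $\nabla\Pi=\nabla^2h$ is symmetric and vanishes on $D(x)$. Differentiating $(I-P(x))(\Pi(x)-x)=0$ gives

$$\nabla\Pi(x)\big|_{D(x)^\perp}=I+\Gamma_x(\Pi(x)-x).$$

By Lemma 10, the polynomial $s\mapsto\chi_t(su_*)$ is independent of $t$. Hence

$$\text{the eigenvalues of }\nabla\Pi\text{ are constant along horizontal curves in }O. \tag{12}$$

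The rank of $\nabla\Pi$ is also locally constant along sections. To see this, let $x'$ and $x'+\xi$ lie in one section and in a ball contained in $O$. Then $\Pi(z)=\Pi(z+P(z)\xi)$ for $z$ near $x'$. The chain rule gives one inequality between the two ranks, and exchanging the points gives the other.

For $x'$ near $x$, consider the transport along $[x,x']$. The curve $\tau_t(0)$ is horizontal, stays within $2\|x'-x\|$ of $x$, and joins $x$ to $\Sigma(x')$. Together with (12), this shows that the rank is locally constant on $O$.

Choose $x\in O$ in a section through $\theta$, so that $\Pi(x)=\theta$. Such points exist arbitrarily close to $\theta$. Let $m$ be the rank at $x$. By the constant rank theorem, $\Pi$ maps a neighborhood of $x$ onto an $m$-dimensional analytic submanifold $Y\subset\Theta$ through $\theta$, with fibers of dimension $M-m$.

For $y\in Y$, the cell $V_y$ contains the fiber over $y$ and lies in the affine normal space of $Y$ at $y$. Hence $\operatorname{aff}V_y$ equals that normal space. By (11), $V_y$ contains the normal ball of radius $\varepsilon$ at $y$. These balls cover a neighborhood of $\theta$, and each meets $\Theta$ only at its center. Therefore $\Theta=Y$ near $\theta$, and $\Theta$ is an analytic submanifold.

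### 6) Principal curvatures

Let $\xi(t)$ be a parallel normal field along a curve $\theta(t)$ with $\theta(0)=\theta$, and put $x_t=\theta(t)+\xi(t)$. Suppose first that $\xi(0)$ is small and $x_0\in O$. By Step 5, this holds on a nonempty open subset of $N_\theta$.

In a tubular neighborhood of $\Theta$, the Jacobian $\nabla\Pi(x_t)$ equals $(I-A_{\xi(t)})^{-1}$ on $T_{\theta(t)}$ and zero on $N_{\theta(t)}$. Thus $D(x_t)\subset N_{\theta(t)}$ for small $t$, while $\dot x_t\in T_{\theta(t)}$. The curve $x_t$ is therefore horizontal, and (12) gives

$$\frac{d}{dt}\operatorname{Tr}A_{\xi(t)}^k\Big|_{t=0}=0,\qquad k\ge1 .$$

The left side is a polynomial in $\xi(0)$, so it vanishes on all of $N_\theta$. Since the point and the curve were arbitrary, the principal curvatures are constant. ∎

## Appendix C: Proof of Proposition 3

The case of a single point is trivial. Otherwise, regard $\Theta$ as a leaf satisfying G.1–G.3, on a sphere of radius $\rho$.

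*1) Gaussian smoothing preserves leaf-constant functions.* This is related to the averaging theorem of [22]; we include a direct argument. By G.1, the homogeneous parts of a leaf-constant polynomial are leaf-constant. Their harmonic components are linear combinations of terms obtained by applying $\Delta$ and multiplying by $\|x\|^2$, so they are leaf-constant by G.1 and G.2.

By the Funk-Hecke formula, the integral operator on the unit sphere with kernel $e^{s\,v^Tv'}$ multiplies each harmonic component by a scalar. By G.2 and the Stone-Weierstrass theorem, it therefore preserves all continuous leaf-constant functions. Integration in polar coordinates shows that $f*\phi$ is leaf-constant whenever $f$ is continuous, leaf-constant, and of polynomial growth.

*2) Gradients of convex leaf-constant functions.* Let $F$ be differentiable, convex, and leaf-constant. We claim that

$$\nabla F(x)\in V_{\Pi(x)}\quad\text{whenever }x\text{ has a unique nearest point.} \tag{13}$$

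Take $\Sigma\ni x$ as in G.3, and let $z\in\Sigma$ be a point at which $\Sigma$ is the normal space of the leaf. Then $\nabla F(z)\in\Sigma$. If $y\in\Theta$ is nearest to $z$, then $z$ is nearest to $y$ within its own leaf, because $d$ is leaf-constant. Hence $y\in\Sigma$. By continuity, $\nabla F(\Sigma)\subset\Sigma$ and $d=\operatorname{dist}(\cdot,\Theta\cap\Sigma)$ on $\Sigma$.

Let $C\ni x$ be a closed chamber of the reflection group. It contains exactly one point $\theta_C$ of the orbit $\Theta\cap\Sigma$, and $\theta_C$ is a nearest orbit point for every point of $C$. Thus $C\subset V_{\theta_C}$ and $\Pi(x)=\theta_C$.

On each line of $\Sigma$ perpendicular to a reflecting hyperplane, $F$ is convex and even about that hyperplane. So $\nabla F$ preserves both closed half-spaces of each such hyperplane. It follows that $\nabla F(C)\subset C$, which proves (13).

*3) The three properties.* The functions $\max(\varepsilon-d,0)$ are leaf-constant. After normalization, they converge weakly to the uniform measure $\nu$ on $\Theta$ as $\varepsilon\to0$. By Step 1, $\nu*\phi$ is leaf-constant, and so is $Z_\nu=e^{\rho^2/2}(\nu*\phi)/\phi$. Applying (13) to $F=\log Z_\nu$ gives (3). Hence the CML estimator is Bayes for the uniform prior.

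Next, let $F(x)=\mathrm E\,h(x+n)$. This function is convex and leaf-constant, and $\nabla F(\theta)=\mathrm E_\theta\Pi$. Applying (13) at $x=\theta$ gives $\mathrm E_\theta\Pi\in V_\theta$, which is Lehmann-unbiasedness.

Finally,

$$R(\theta,\Pi)=2\rho^2-2\,\frac{d}{ds}F(s\theta)\Big|_{s=1}.$$

This is constant on $\Theta$, because dilations permute the leaves. ∎
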